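\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cond}{\mathfrak c}
\newcommand{\tC}{\widetilde C}
\newcommand{\Gaps}{\operatorname{Gaps}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title[The second gap interval via adjoints]{The second gap interval of a
very general surface in $\PP^3$ via adjoints}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14J70, 14H50, 14N25}
\keywords{Surfaces in projective space, geometric genus, adjoint ideal}

\begin{document}

\begin{abstract}
Let $\Gaps(d)$ be the set of integers $g\ge0$ such that a very general
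surface of degree $d$ in $\PP^3$ contains no irreducible curve of geometric
genus $g$. Ciliberto, Flamini and Zaidenberg proved that for $d\ge6$ the
second interval of $\Gaps(d)$ is
$\left[\frac{d^2-3d+4}{2},\;d^2-2d-9\right]$. Their proof goes through the
classification of singular cubic and quartic surfaces. We give a short
proof, the same for all $d\ge 6$, based on one first order computation and
on Clifford's theorem. It uses no classification of such surfaces and no
earlier bound for the genus.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

Which integers are missing from the list of geometric genera of irreducible
curves on a very general surface $X\subset\PP^3$ of degree $d$? Following
\cite{CFZ}, we call them \emph{gaps}. We write $\Gaps(d)$ for the set of
gaps and $\Gaps_0(d),\Gaps_1(d),\dots$ for its maximal intervals, in
increasing order.

Xu \cite{Xu} found that $\Gaps_0(d)=\left[0,\frac{d(d-3)}2-3\right]$ for
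$d\ge5$. Ciliberto, Flamini and Zaidenberg \cite{CFZ} deduced from a theorem
of Chiantini and Ciliberto \cite{CC} that $\Gaps(d)$ is finite and that
$\Gaps(5)=\{0,1,2\}$ (see \cite{CFZ2} for finiteness on other varieties).
Their main theorem \cite[Thm.~4.1]{CFZ} is the equality
\[
\Gaps_1(d)=\left[\frac{d^2-3d+4}{2},\;d^2-2d-9\right]
\qquad\text{for all } d\ge6 .
\]
The purpose of this note is to prove it in a simpler way (see Theorem
\ref{thm:main}).

An irreducible curve $C\subset X$ is cut out by a surface $\Sigma$ of some
degree $n$, and the difficulty is to show that its geometric genus $g$ is at
least $d^2-2d-8$ when $n\ge3$. The bound $g>\frac{nd(d-5)}2+1$ of Clemens, Xu
and Chiantini--Lopez \cite{Cle,Xu,CL} does this except when $(d,n)$ is
$(6,3)$, $(6,4)$, $(7,3)$ or $(8,3)$. The later bound
$g\ge\frac{nd(d-5)+n}2+1$ of Coskun and Riedl \cite{CR} leaves the same four
pairs. In \cite{CFZ}, which has the only proof known to us, they are handled
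by counting parameters on a desingularization of $\Sigma$, for each type of
irreducible cubic and quartic in turn.

We work instead in the finite dimensional algebra $A=\cO_C/\cond$, where
$\cond$ is the conductor. Let $A_k\subseteq A$ be the image of the
polynomials of degree at most $k$. In \S\ref{sec:gaps} we express the fact
that $C$ follows all deformations of $X$ as a single inclusion
\[
\lambda A_d\subseteq A_n ,
\]
where $\lambda\in A$ is the ratio of the differentials of the equations of
$\Sigma$ and $X$. For $n\le2$, comparing dimensions gives the sharp bound for
$g$, first obtained in \cite[Cor.~2.9]{CZ}. For $n\ge3$, we show in
\S\ref{sec:second} that $C$ has either an adjoint of degree $n$, or three
independent adjoints of degree $n+1$, and six of them if $n=3$. Clifford's
theorem then finishes the proof, however singular $\Sigma$ may be. Xu's
interval comes out of the same argument.

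Several ingredients are not new. The relation between equigeneric
deformations and the conductor is classical (see \cite{DH}). Producing
adjoints of degree $n+1$ from first order deformations of $X$ is the method
of Xu \cite{Xu}, and the lines in \S\ref{ssec:three} are the rulings of the
scrolls used in \cite{CR}. Our contribution is to exploit the multiplicative
form of the inclusion above, in Proposition \ref{prop:low} and Lemma
\ref{lem:six}, and to combine the count of adjoints with Clifford's theorem.

The nodal curves which delimit $\Gaps_1(d)$ are constructed in
\S\ref{sec:nogaps}, by Severi's method of smoothing unions of lines. For
completeness we also recover the finiteness of $\Gaps(d)$ and the value of
$\Gaps(5)$ (Corollaries \ref{cor:finite} and \ref{cor:five}). These two
corollaries rely on \cite{CC}, as in \cite{CFZ}; the main theorem does not.

\subsection*{Notation and conventions}
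The ground field is $\CC$. Irreducible curves and surfaces are understood to
be reduced, and $[a,b]$ stands for an interval of integers. For subspaces
$U,V$ of a $\CC$--algebra, $UV$ is the span of the products.

\section{Preliminaries}\label{sec:prel}

Let $X\subset\PP^3$ be a smooth surface of degree $d\ge4$. For $n\ge1$ put
\[
g_{d,n}=\frac{nd(n+d-4)}2+1,\qquad \ell_{d,n}=\dim|\cO_X(n)|,\qquad
J_n(d)=[g_{d,n}-\ell_{d,n},\,g_{d,n}].
\]
The curves in $|\cO_X(n)|$ have arithmetic genus $g_{d,n}$. If $n<d$, then
$\ell_{d,n}=\binom{n+3}3-1$. In particular
\begin{equation}\label{eq:J}
J_1(d)=\left[\tfrac{d(d-3)}2-2,\;\tfrac{d(d-3)}2+1\right],\qquad
J_2(d)=[d^2-2d-8,\;d^2-2d+1].
\end{equation}

\begin{defi}
Let $T_{d,n,g}$ be the constructible set of pairs $(F,G)$ of forms of degrees
$d$ and $n$ such that the surface $F=0$ is smooth and the scheme $F=G=0$ is
an irreducible curve of geometric genus $g$. We say that $(n,g)$
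\emph{occurs in degree $d$} if the projection $(F,G)\mapsto F$ has Zariski
dense image in the space of forms of degree $d$.
\end{defi}

By the Noether--Lefschetz theorem, every curve on a very general $X$ belongs
to some $|\cO_X(n)|$. As there are countably many pairs $(n,g)$, an integer
$g\ge 0$ lies in $\Gaps(d)$ if and only if $(n,g)$ occurs in degree $d$ for
no $n$.

We will use three classical facts.

\smallskip\noindent
\emph{Adjunction} (\cite[Ch.~IV]{Se}). Let $C$ be an irreducible curve on a
smooth surface, with normalization $\nu\colon\tC\to C$ of genus $g$. The
conductor $\cond\subseteq\cO_C$ has colength $p_a(C)-g$. It equals
$\nu_*\cO_{\tC}(-\Delta)$ for an effective divisor $\Delta$, and
$\omega_{\tC}=\nu^*\omega_C(-\Delta)$. If $h(u,v)$ is a local equation of
$C$, then $h_u,h_v\in\cond$, because $du/h_v=-dv/h_u$ generates $\omega_C$
while $du$ and $dv$ are regular on $\tC$.

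\smallskip\noindent
\emph{Clifford's theorem} (\cite[Thm.~IV.5.4]{Ha}). Let $L$ be a divisor on
a smooth, non--hyperelliptic projective curve, with canonical divisor $K$.
If $L$ and $K-L$ are both linearly equivalent to non--zero effective
divisors, then $\deg L>2h^0(L)-2$.

\smallskip\noindent
\emph{Hopf's lemma}. If $U,V$ are non--zero finite dimensional subspaces of
a domain over $\CC$, then $\dim UV\ge\dim U+\dim V-1$. Indeed, the
projectivized kernel of $U\otimes V\to UV$ misses the Segre variety.

\section{Intervals with no gaps}\label{sec:nogaps}

Here we show that $J_1(d)$ and $J_2(d)$ contain no gaps. The tool is the
usual smoothing of nodes, with the surface allowed to move.

\begin{lem}\label{lem:smooth}
Let $\Sigma$ be a smooth surface of degree $n<d$. Let $C\in|\cO_\Sigma(d)|$
be a nodal, possibly reducible, curve whose nodes $p_1,\dots,p_r$ impose
independent conditions on forms of degree $d$. Suppose that
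$p_1,\dots,p_\delta$ impose independent conditions on forms of degree $n$,
and that $C\setminus\{p_1,\dots,p_\delta\}$ is connected. Then
$(n,\,g_{d,n}-\delta)$ occurs in degree $d$.
\end{lem}

\begin{proof}
Write $\Sigma=\{G=0\}$ and $C=\{F=G=0\}$. Adding to $F$ a general multiple
of $G$, we may assume by Bertini's theorem that $X=\{F=0\}$ is smooth. Work
in an affine chart containing the nodes. At $p_i$ we have
$dG=\lambda_i\,dF$ with $\lambda_i\ne0$, and $G|_X$ has a non--degenerate
critical point. This critical point persists when $(F,G)$ moves slightly.
The critical value $c_i$ is a holomorphic function of the pair, with
differential
\[
(F',G')\longmapsto G'(p_i)-\lambda_iF'(p_i).
\]
Near $p_i$ the deformed curve has a node if $c_i=0$ and is smooth otherwise.

By the assumption in degree $d$, the differentials of $c_1,\dots,c_r$ are
independent. So $M=\{c_1=\dots=c_\delta=0\}$ is a manifold near $(F,G)$, and
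the curves in a dense open subset of $M$ have exactly $\delta$ nodes. Their
smooth loci are connected because $C\setminus\{p_1,\dots,p_\delta\}$ is, so
they are irreducible. By the assumption in degree $n$, the projection of $M$
to the space of forms of degree $d$ is a submersion. Hence the image of
$T_{d,n,g_{d,n}-\delta}$ contains a non--empty Euclidean open set.
\end{proof}

\begin{prop}\label{prop:exist}
For $d\ge4$ there are no gaps in $J_1(d)\cup J_2(d)$.
\end{prop}

\begin{proof}
For $n=1$ let $C$ consist of $d$ general lines in a plane, and let
$C'\subset C$ consist of three of them. For $n=2$ let $C$ consist of $d$
lines from each ruling of a smooth quadric, and let $C'\subset C$ consist of
three from each ruling.

The lines of $C$ not through a given node contain all the other nodes, and
they are cut out by a form of degree less than $d$. So the nodes of $C$
impose independent conditions in degree $d$. In the same way the $3$,
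respectively $9$, nodes of $C'$ impose independent conditions in degree $n$.
Since $d\ge4$, removing any of these does not disconnect $C$. Now apply
Lemma \ref{lem:smooth}.
\end{proof}

The rest of this section is not needed for the main theorem.

\begin{thm}[{\cite[Thm.~3.1]{CC}}]\label{thm:cc}
Let $S\subset\PP^3$ be a general surface of degree $e\ge4$, let $m\ge e$ and
$0\le\delta\le\ell_{e,m}$. Then $|\cO_S(m)|$ contains an irreducible curve
whose singularities are exactly $\delta$ nodes, imposing independent
conditions on $|\cO_S(m)|$.
\end{thm}

\begin{cor}\label{cor:finite}
For $d,n\ge4$ there are no gaps in $J_n(d)$. Hence $\Gaps(4)$ is empty, and
$\Gaps(d)\subseteq[0,\;g_{d,d-1}-\ell_{d,d-1}-1]$ for $d\ge5$.
\end{cor}

\begin{proof}
For $n\ge d$ the first assertion follows at once from Theorem \ref{thm:cc}.
For $n<d$, apply that theorem with $e=n$, $m=d$ and $\delta=\ell_{n,d}$. The
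resulting curve is the only member of $|\cO_S(d)|$ through its nodes, and it
is irreducible. So $S$ is the only surface of degree $n$ through the nodes,
and some $\ell_{d,n}$ of them impose independent conditions in degree $n$.
Thus Lemma \ref{lem:smooth} applies.

Finally $J_n(4)=[0,2n^2+1]$, and for $n\ge d$ the intervals $J_{n-1}(d)$ and
$J_n(d)$ meet, because
\[
\ell_{d,n}=\binom{d-1}3+\frac{nd(n-d+4)}2\ge2nd\ge\frac{d(2n+d-5)}2
=g_{d,n}-g_{d,n-1}.\qedhere
\]
\end{proof}

\section{Gaps and adjoints}\label{sec:gaps}

From now on $d\ge5$, and $(n,g)$ is a pair which occurs in degree $d$.

Choose a smooth irreducible variety $T\subseteq T_{d,n,g}$ dominating the
space of forms of degree $d$, and normalize the total space of the family of
curves over $T$. By generic smoothness, after shrinking $T$ we may assume
that $(F,G)\mapsto F$ is a submersion on $T$, and that the normalized family
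is smooth over $T$, with fibres the normalizations of the original curves.

Fix $(F,G)\in T$ and put $X=\{F=0\}$, $\Sigma=\{G=0\}$ and $C=X\cap\Sigma$.
The homogeneous ideal of $C$ is $(F,G)$, and $\Sigma$ is irreducible since
$C$ is. Choose coordinates such that the plane $x_0=0$ is general. It then
avoids the singular points of $C$ and cuts $\Sigma$ in an irreducible curve.
We set $x_0=1$ and identify forms of degree $k$ with elements of the space
$P_k$ of polynomials of degree at most $k$ in $x_1,x_2,x_3$.

Let $R$ be the coordinate ring of the affine part of $C$, and let
$\cond\subseteq R$ be the conductor. Then $R$ is a domain, and $A=R/\cond$
has dimension $g_{d,n}-g$. Let $R_k$ and $A_k$ be the images of $P_k$ in $R$
and in $A$. The space of \emph{adjoints of degree $k$} is
\[
W_k=\ker(R_k\to A_k)\subseteq H^0(\tC,\,kH-\Delta),
\]
where $H$ is the pullback of a plane to $\tC$. For any $a\in A$,
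\begin{equation}\label{eq:growth}
aA_0\subseteq aA_1\subseteq aA_2\subseteq\cdots\quad
\text{increases strictly until it reaches } aA,
\end{equation}
since $aA_k=aA_{k+1}$ implies that $aA_k$ is an ideal.

\begin{lem}\label{lem:key}
There is an element $\lambda\in A$ such that
\begin{gather}
\partial_iG=\lambda\,\partial_iF\ \text{ in } A\quad(i=1,2,3),
\label{eq:grad}\\
\lambda A_d\subseteq A_n.\label{eq:key}
\end{gather}
\end{lem}

\begin{proof}
Let $p$ be a singular point of $C$. As $X$ is smooth, we may assume that
$\partial_3F(p)\ne0$. In $\cO_{C,p}$ put $\lambda_p=\partial_3G/\partial_3F$
and $h_i=\partial_iG-\lambda_p\partial_iF$. Then $h_3=0$, and $h_1,h_2$ are
the partial derivatives of $G|_X$ in the local coordinates $x_1,x_2$ of $X$.
So all $h_i$ lie in $\cond_p$. The $\lambda_p$ therefore define an element
$\lambda$ of $A=\prod_p\cO_{C,p}/\cond_p$ which satisfies \eqref{eq:grad}.

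Let $F'\in P_d$. By the choice of $T$, there is a holomorphic arc
$(F_t,G_t)$ in $T$ starting at $(F,G)$ with velocity $(F',G')$, for some
$G'\in P_n$. Near a point of $\tC$ over $p$, the normalizations of the curves
$F_t=G_t=0$ are given by a holomorphic map $x(s,t)$, where $s$ is a local
coordinate along the fibres. Differentiate $F_t(x(s,t))=G_t(x(s,t))=0$ at
$t=0$. With $v_i=\frac{\partial x_i}{\partial t}(s,0)$ we find
\[
F'+\sum v_i\,\partial_iF=0,\qquad G'+\sum v_i\,\partial_iG=0,
\]
and so $G'-\lambda_pF'=-\sum v_ih_i$. The $v_i$ are holomorphic, hence
$G'-\lambda_pF'$ vanishes on $\Delta$ at every point over $p$, that is, it
lies in $\cond_p$. Thus $\lambda F'=G'$ in $A$.
\end{proof}

This already settles plane and quadric sections.

\begin{prop}\label{prop:low}
If $n\le2$, then $g\in J_n(d)$.
\end{prop}

\begin{proof}
By \eqref{eq:grad}, $G$ and its partial derivatives vanish in $A/\lambda A$.
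The singular scheme of a plane or of an irreducible quadric is empty or a
reduced point, so $c=\dim A/\lambda A\le1$. In particular $A_n$, which
contains $1$, maps onto $A/\lambda A$. Multiplication by $\lambda$ on $A$ has
a kernel of dimension $c$, so \eqref{eq:key} gives
\[
\dim A_d-c\le\dim\lambda A_d\le\dim(A_n\cap\lambda A)=\dim A_n-c .
\]
Hence $A_d=A_n$, and $A=A_n$ by \eqref{eq:growth}. Therefore
$g_{d,n}-g=\dim A\le\dim R_n=\ell_{d,n}$.
\end{proof}

\section{The second gap interval}\label{sec:second}

We now prove the theorem of Ciliberto, Flamini and Zaidenberg, together with
that of Xu.

\begin{thm}\label{thm:main}
For every $d\ge6$, the first two intervals of $\Gaps(d)$ are
\[
\Gaps_0(d)=\left[0,\;\frac{d(d-3)}2-3\right],\qquad
\Gaps_1(d)=\left[\frac{d^2-3d+4}2,\;d^2-2d-9\right].
\]
\end{thm}

The notation is that of \S\ref{sec:gaps}. Put $L=(n+1)H-\Delta$, so that
$W_{n+1}\subseteq H^0(\tC,L)$. By adjunction, the canonical divisor $K$ of
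$\tC$ satisfies
\begin{equation}\label{eq:K}
K\sim L+(d-5)H,\qquad\text{hence}\qquad 2g-2=\deg L+nd(d-5).
\end{equation}

\subsection{Reduction to a count of adjoints}

\begin{lem}\label{lem:red}
Let $d\ge6$ and $n\ge3$. Put $w=6$ if $n=3$, and $w=3$ if $n\ge4$. If
$W_n\ne0$ or $\dim W_{n+1}\ge w$, then $g\ge d^2-2d-8$.
\end{lem}

\begin{proof}
We claim that $\deg L\ge2w$. If $W_n\ne0$, then $|L-H|$ is non--empty and
$\deg L\ge nd\ge18$ (compare \cite[Prop.~1.4]{CC}). Suppose instead that
$\dim W_{n+1}\ge w$. Then $|K-H|=|L+(d-6)H|$ is non--empty. As $|H|$ defines
a birational map, so does $|K|$, and $\tC$ is not hyperelliptic. Since
$h^0(L)\ge w\ge 3$ and $K-L\sim(d-5)H$, Clifford's theorem gives
$\deg L>2w-2$. By \eqref{eq:K} $\deg L$ is even, and the claim follows.

Thus $g\ge\frac{nd(d-5)}2+1+w$, which yields
\[
g-(d^2-2d-8)\ge
\begin{cases}
\frac12(d-5)(d-6)&\text{if } n=3,\\[2pt]
(d-2)(d-6)&\text{if } n\ge4.
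\end{cases}
\]
Both expressions are non--negative.
\end{proof}

\subsection{Three adjoints}\label{ssec:three}

\begin{lem}\label{lem:three}
If $n\ge2$ and $W_n=0$, then $\dim W_{n+1}\ge3$.
\end{lem}

\begin{proof}
The map $R_n\to A_n$ is bijective. So by \eqref{eq:key} there is a unique
linear map $\varphi\colon P_d\to R_n$ such that $\varphi(Q)$ has image
$\lambda Q$ in $A$. For $Q\in P_{d-1}$ consider the matrix
\[
\begin{pmatrix}
1&x_1&x_2&x_3\\
\varphi(Q)&\varphi(x_1Q)&\varphi(x_2Q)&\varphi(x_3Q)
\end{pmatrix}.
\]
In $A$ the second row is $\lambda Q$ times the first. Hence the $2\times2$
minors belong to $W_{n+1}$.

Suppose that the minors vanish in $R$ for all $Q$. Then
$\varphi(x_iQ)=x_i\varphi(Q)$, and by induction on the degree $\varphi$ is
multiplication by $\varphi(1)$. By \eqref{eq:grad} we get
$\partial_iG=\varphi(\partial_iF)=\varphi(1)\,\partial_iF$ in $R$. This is
impossible, since $dF$ and $dG$ are independent at the smooth points of $C$.

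So for some $Q$ the minors are not all zero. They are then the Pl\"ucker
coordinates of a line through the variable point of $C$, and they define a
rational map from $C$ to the Grassmannian of lines, a quadric in $\PP^5$. If
they spanned a space of dimension at most $2$, the closure of the image would
be a point or a line. A line in the Grassmannian is a pencil of coplanar
lines, so in both cases $C$ would lie in a plane. This contradicts $n\ge2$.
\end{proof}

\subsection{The cubic case}

\begin{lem}\label{lem:six}
If $d\ge6$, $n=3$ and $W_3=0$, then $\dim W_4\ge6$.
\end{lem}

\begin{proof}
Identify $A_3$ with $R_3$. By \eqref{eq:key}, $E=\lambda A_3$ is then a
subspace of $R_3$. Some $\partial_iG$ is non--zero in $R$. The space
$\partial_iG\cdot R_1\subseteq R_3$ has dimension $4$, and it injects into
$\lambda A$ by \eqref{eq:grad}. So $\dim\lambda A\ge4$, and
\eqref{eq:growth} gives
\[
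\dim E\ge4.
\]

Let $B=\bigoplus B_k$ be the homogeneous coordinate ring of the irreducible
plane cubic $\Sigma\cap\{x_0=0\}$. It is a domain, with $\dim B_k=3k$ for
$k\ge1$. A polynomial of degree at most $4$ vanishing on $C$ is a multiple of
$G$, so $R_k/R_{k-1}=B_k$ for $0\le k\le4$ (with $R_{-1}=0$). Thus a
non--zero $u\in R_4$ has a degree $m$, the least integer with $u\in R_m$, and
a non--zero leading form $\bar u\in B_m$. Let $\overline W$ be the image of
$W_4$ in $B_4$. We claim that
\begin{equation}\label{eq:lead}
\bar u\,B_{4-m}\subseteq\overline W\qquad
\text{for every non--zero $u\in E$ of degree $m$.}
\end{equation}
First, $uA_{4-m}\subseteq A_3$. For $m\ge1$ this holds because
$uA_{4-m}\subseteq\lambda A_6\subseteq A_3$. For $m=0$, $u$ is a non--zero
constant, so $\lambda$ is a unit; then $\lambda A_4\subseteq A_3$ forces
$\dim A_4\le\dim A_3$, that is, $A_4=A_3$. Consequently, for each
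$q\in R_{4-m}$ there is $r\in R_3$ with $uq-r\in W_4$. Passing to
$B_4=R_4/R_3$ proves \eqref{eq:lead}.

If some non--zero $u\in E$ has degree $m\le2$, then \eqref{eq:lead} gives
$\dim\overline W\ge3(4-m)\ge6$. Otherwise $E$ maps isomorphically onto a
subspace $\overline E\subseteq B_3$, and $\overline EB_1\subseteq\overline W$
by \eqref{eq:lead}. Hopf's lemma then gives $\dim\overline W\ge4+3-1=6$.
\end{proof}

\subsection{End of the proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $(n,g)$ occur in degree $d\ge6$. If $n\le2$, then
$g\in J_1(d)\cup J_2(d)$ by Proposition \ref{prop:low}. If $n\ge3$, then
$g\ge d^2-2d-8$ by Lemmas \ref{lem:red}, \ref{lem:three} and \ref{lem:six}.
In view of \eqref{eq:J}, both intervals in the statement consist of gaps.
They are non--empty since $d\ge6$. The integers between them form $J_1(d)$,
and the second one is immediately followed by $J_2(d)$. By Proposition
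\ref{prop:exist}, neither $J_1(d)$ nor $J_2(d)$ contains a gap.
\end{proof}

\begin{cor}\label{cor:five}
One has $\Gaps(5)=\{0,1,2\}$.
\end{cor}

\begin{proof}
Let $(n,g)$ occur in degree $5$. If $n=1$, then $g\ge3$ by Proposition
\ref{prop:low}. If $n\ge2$, then $g\ge\dim W_{n+1}$ by \eqref{eq:K}. This
dimension is at least $3$, by Lemma \ref{lem:three} if $W_n=0$, and because
$R_1W_n\subseteq W_{n+1}$ otherwise. Conversely, there are no gaps in
$J_1(5)\cup J_2(5)=[3,16]$ by Proposition \ref{prop:exist}, and
$\Gaps(5)\subseteq[0,16]$ by Corollary \ref{cor:finite}.
\end{proof}

\end{document}
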